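\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\title{\bf The $k$-fixed-endpoint Path Cover Problem is Linear\\ on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{5.5in}{{\bf Abstract:} In the $k$-fixed-endpoint path cover problem (kPC) we are given a graph with $k$ marked vertices, and must partition the vertex set into as few paths as possible so that every marked vertex ends a path. On interval graphs, Asdre and Nikolopoulos solved the case $k=1$ in polynomial time and Li and Wu solved it in linear time. We give an $O(n+m)$-time algorithm for all $k$, where $k$ is part of the input and the graph has $n$ vertices and $m$ edges. This answers a question of Asdre and Nikolopoulos. In particular, a Hamiltonian path between two prescribed vertices of an interval graph can be found in linear time whenever one exists, which settles a problem posed by Damaschke in 1993. The same method solves kPC, and hence the Hamiltonian path problem, in linear time on convex bipartite graphs.

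\bigskip\noindent
{\bf Keywords:} interval graphs, convex graphs, fixed-endpoint path cover, Hamiltonian path, linear-time algorithms.}
\end{center}

\section{Introduction}

{\bf Framework--Motivation.} A \emph{path cover} of a graph is a partition of its vertex set into paths, where a single vertex counts as a path. Finding a smallest path cover includes the Hamiltonian path problem (HP) and is NP-hard in general, but on interval graphs a greedy algorithm succeeds \cite{AR,Dam}. The greedy algorithm relies on being free to decide where its paths end. Damaschke \cite{Dam} asked for the complexity, on interval graphs, of finding a Hamiltonian path with one prescribed end (1HP) or with two (2HP). Both are special cases of the following problem.

\medskip\noindent
Problem kPC: Let $G$ be a graph and $\T$ a set of $k$ of its vertices, called \emph{terminals}. A \emph{$k$-fixed-endpoint path cover} is a path cover in which each terminal is an end of its path. Find one with the least number of paths.

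\medskip
Asdre and Nikolopoulos \cite{AN} proved that 1PC is polynomial on interval graphs; the bound stated in their preprint is $O(n^2)$. They asked whether linear time is possible, and whether kPC is polynomial on this class. Li and Wu \cite{LW} answered the first question affirmatively. The second question and the 2HP problem were raised again by Broersma et al.\ \cite{Bro}. To our knowledge both have remained open.

\medskip\noindent
{\bf Contribution.} We show that kPC can be solved in $O(n+m)$ time on an interval graph with $n$ vertices and $m$ edges, for an arbitrary terminal set (Theorem~\ref{thm:time}). The implied constant does not depend on $k$. The case $k=2$ gives a linear-time algorithm for 2HP. We obtain the same bound for kPC on convex bipartite graphs (Theorem~\ref{thm:convex}).

We process the intervals in the order of their right ends. An exchange argument shows that each interval can be treated in one of at most two ways, a greedy way and one alternative. Which of them is correct may depend on intervals that come much later. We therefore maintain one main partial solution together with local alternatives to it, called detours, and adopt a detour only when an interval arrives that can close it off. The detours can be stored so that each vertex is processed in amortized time proportional to its degree.

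\medskip\noindent
{\bf Related Work.} Keil \cite{Keil} solved the Hamiltonian cycle problem on interval graphs in linear time. Chang, Peng and Liaw \cite{CPL} compute a minimum path cover in $O(n)$ time from a sorted interval model, and Ioannidou, Mertzios and Nikolopoulos \cite{IMN} find a longest path in polynomial time. Broersma et al.\ \cite{Bro} decide in linear time whether \emph{all} pairs of vertices are joined by Hamiltonian paths, which does not decide the question for a given pair. For arbitrary $k$, the kPC problem has been solved on cographs \cite{ANco} and on proper interval graphs \cite{ANpr,MU}. On convex bipartite graphs, M\"uller \cite{Mul} reduced the Hamiltonian cycle problem to interval graphs. Special cases of HP on this class are treated in \cite{AN,KDS}; the latter paper lists the general case as open and reports errors in earlier claims about it.

Attaching each new vertex to the leftmost path ends that it sees is the greedy principle of \cite{AN}, from which we also borrow the names {\tt connect} and {\tt bridge}. Lemma~\ref{lem:patch} is in the spirit of the patching argument of Gilmore and Gomory \cite{GG}. The only external results used in our proofs are the recognition algorithms of Booth and Lueker \cite{BL}.

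\medskip\noindent
{\bf Road Map.} Section~2 introduces lists of path ends and proves the exchange lemmas. Section~3 gives the algorithm and its invariants, and Section~4 establishes optimality and the running time. Convex graphs are treated in Section~5, and Section~6 lists some remaining questions.

\section{Theoretical Framework}

Graphs are finite and simple. Vertices that are not terminals are called \emph{free}. The \emph{capacity} $\kappa(v)$ is $1$ for a terminal and $2$ for a free vertex.

\subsection{Interval Models and Lists}

An interval model of an interval graph $G$ can be computed in $O(n+m)$ time \cite{BL}. We identify each vertex $v$ with its interval and write $\ell(v)$ and $r(v)$ for its ends. We may assume that the ends are the distinct integers $1,\dots,2n$, and we number the vertices so that $r(v_1)<\dots<r(v_n)$. A \emph{dummy} is an additional terminal interval with ends $0$ and $2n+1$.

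The processed vertices will be summarized by the path ends that still need a neighbor. A \emph{stub} is an object with a positive number, its \emph{deadline}; we use the same letter for both. A \emph{block} is either a \emph{single} $(a)$, consisting of one stub, or a \emph{pair} $[a,b]$, consisting of two. A single stands for a path with one finished end, and a pair for a path with no finished end. A \emph{list} $L$ is a sequence of blocks whose deadlines are nondecreasing, and $|L|$ is its number of stubs.

Let $J$ be a family of intervals with capacities, whose right ends exceed all deadlines of $L$. A \emph{solution} for $(L,J)$ is a partition of the stubs of $L$ and the intervals of $J$ into paths such that
\begin{itemize}
\item[$\circ$] two stubs are adjacent if and only if they form a pair;
\item[$\circ$] each stub $a$ has exactly one neighbor $u\in J$, its \emph{partner}, and $\ell(u)\le a$;
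\item[$\circ$] each $u\in J$ has exactly $\kappa(u)$ neighbors, and adjacent intervals intersect.
\end{itemize}
Thus the ends of the paths are exactly the singles and the terminals. Any two partners intersect, since both contain the largest deadline. A solution remains one if we \emph{cut} a pair into two singles, raise a deadline, or lower a deadline to any value not less than the left end of its partner. The order of the blocks plays no role in this definition, so we need not preserve it during such modifications.

\begin{lemma}\label{lem:dummy}
Let $J_q$ consist of $V(G)$ and $q$ dummies. A $k$-fixed-endpoint path cover with $\lambda$ paths gives a solution for $(\emptyset,J_{2\lambda-k})$. A solution for $(\emptyset,J_q)$ gives a $k$-fixed-endpoint path cover with at most $(k+q)/2$ paths.
\end{lemma}

\begin{proof}
The cover has $n-\lambda$ edges, so it leaves $(2n-k)-2(n-\lambda)=2\lambda-k$ units of capacity unused. Attach a dummy at each of them. Conversely, a solution has $(k+q)/2$ paths, and we delete the dummies from their ends.
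\end{proof}

\subsection{Lists and the kPC Problem}

Let $v\in J$ be the unique interval with the least right end, and put $\ell=\ell(v)$ and $r=r(v)$. A stub is \emph{visible} if its deadline is at least $\ell$, and a block is visible if its last stub is. The first $\kappa(v)$ visible blocks, or all of them if there are fewer, are \emph{touched}.

Join $v$ to the first visible stub of each touched block, and give $v$ a new stub of deadline $r$ for each unit of capacity that remains. The resulting piece has at most two unused stubs. The \emph{first outcome} of $L$ is obtained by replacing the touched blocks with the block formed by these stubs; if nothing is touched, this block is appended. If the first touched block is a pair $[a,b]$, let $\rho$ be its unused stub, so that $\rho=b$ if $\ell\le a$ and $\rho=a$ otherwise. The cases are as follows.
\[
\begin{array}{l|ccc|ccccccc}
 &\multicolumn{3}{c|}{v\text{ terminal}}&\multicolumn{7}{c}{v\text{ free}}\\ \hline
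\text{touched}&\emptyset&(b)&[a,b]&\emptyset&(b)&[a,b]&(b)[f,g]&[a,b][f,g]&(b)(e)&[a,b](e)\\
\text{new block}&(r)&\emptyset&(\rho)&[r,r]&(r)&[\rho,r]&(g)&[\rho,g]&\emptyset&(\rho)
\end{array}
\]

If $\kappa(v)$ blocks are touched, the first visible stub $e$ of the last one is called the \emph{target}. A \emph{second outcome} exists when $e$ is the last stub of its block and the next block of $L$ is a pair $[f,g]$ or is absent. It is obtained from the first outcome by replacing $[f,g]$ with $(e)(g)$ in the former case, and by appending $(e)(r)$ in the latter.

A solution is \emph{greedy} if $v$ is adjacent to the first visible stub of every touched block. It is \emph{skipping} if the second outcome exists and
\begin{itemize}
\item[$\circ$] $v$ is adjacent to the first visible stub of every touched block but the last;
\item[$\circ$] the remaining neighbor of $v$ is $f$, or is an interval if no block follows $e$;
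\item[$\circ$] $e$ lies on the path containing $v$.
\end{itemize}
Greedy and skipping solutions are called \emph{normal}. Note that \emph{in a normal solution every touched block lies on the path containing $v$}.

\begin{lemma}\label{lem:normal}
If $(L,J)$ has a solution, then it has a normal solution.
\end{lemma}

\begin{proof}
We first describe a switch. Let $vz$ be an edge of a solution and let $y$ be a visible stub with partner $u\ne v$. Assume that $z$ is an interval or a stub later than $y$. In the first case $u$ and $z$ both contain $r$, and in the second $\ell(u)\le y\le z$. Direct the path containing $v$ so that $z$ follows $v$, and call $y$ \emph{blocked} if it lies on this path immediately after $u$. If $y$ is not blocked, then $u\neq z$, and replacing $vz,uy$ with $vy,uz$ gives a solution. Indeed, this either exchanges parts of two paths or reverses a subpath.

\smallskip
$(*)$ \emph{Let $[f,g]$ be a pair with both stubs visible, which no edge of $v$ other than $vz$ enters. If $z$ is $g$, a later stub or an interval, then switches can replace $vz$ with $vf$.}

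\smallskip\noindent
If $z=g$, then $f$ immediately follows $g$ and is not blocked. Otherwise at most one of $f,g$ is blocked, since they are adjacent. We then switch to $f$ directly, or first to $g$ and then to $f$.

Suppose that $v$ is free and is not adjacent to the first visible stub $x$. The two edges of $v$ direct its path in opposite ways, so $x$ is blocked for at most one of them. A switch makes $v$ adjacent to $x$, and all further changes will keep this edge. If fewer than $\kappa(v)$ blocks are touched, the solution is now greedy.

Otherwise let $vz$ be the remaining edge of $v$, or its only edge if $v$ is a terminal. Assume that no greedy solution exists. As $v$ cannot be adjacent to both stubs of a pair, $z$ is an interval or is later than the target $e$. By $(*)$, $e$ is the last stub of its block. Moreover, $e$ is blocked in every solution under consideration, and so lies on the path containing $v$. If no block follows $e$, the solution is skipping. If a pair follows $e$, then $(*)$ gives a skipping solution.

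It remains to exclude that a single $(f)$ follows $e$. A blocked single is the last vertex of the directed path. The single $f$ is that last vertex, after a switch to $f$ if it is neither blocked nor equal to $z$. Hence the blocked stub $e$ is not a single. It is then the second stub of a pair, which is possible for a target only if $v$ is a terminal. So the path is
\[
v,\;z,\dots,u,\;e,\dots,w,\;f ,
\]
where $u$ and $w$ are the partners of $e$ and $f$, and possibly $z=u$. Here $z$ is an interval or is later than $f$, so the edge $wz$ is allowed. Also $\ell(u)\le e\le f$. Replacing the path with $v,\;e,\dots,w,\;z,\dots,u,\;f$ gives a greedy solution, a contradiction.
\end{proof}

\begin{lemma}\label{lem:outcome}
A greedy (respectively, skipping) solution for $(L,J)$ gives a solution for $(L',J-v)$, where $L'$ is the first (respectively, second) outcome. Conversely, for either outcome $L'$, a solution for $(L',J-v)$ gives one for $(L,J)$. The converse takes constant time if the two ends of each path are kept pointing to each other.
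\end{lemma}

\begin{proof}
In a greedy solution, $v$ and the touched blocks form a subpath. Replace it with the new block, or delete it if there is no new block. An interval $u\in J-v$ meets $v$ exactly when $\ell(u)\le r$, so this replacement is valid and reversible.

In a skipping solution, cut the touched pair if there is one, and delete the first visible stub if $v$ is free. Then delete $v$ and $f$, leaving the single $(g)$; if no block follows $e$, turn $v$ into the single $(r)$ instead. This is a solution for the second outcome.

Conversely, take a solution for the second outcome and consider its singles $(e)(g)$ or $(e)(r)$. Suppose that they lie on different paths. Then we join $(e)(g)$ into the pair $[f,g]$, or delete $(e)(r)$ and join their partners. This gives a solution for the first outcome, which has been dealt with. If the two singles lie on the same path, then the single $(\rho)$, if present, lies on another path. The construction of the preceding paragraph can therefore be reversed without creating a cycle.

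The converse operations only add short paths, replace short subpaths, or join paths at their ends. Each takes constant time, including the update of the pointers.
\end{proof}

The next lemma turns singles back into pairs. Let $N$ be a list, possibly followed by the \emph{virtual pair} $\omega=[\infty,\infty]$, whose finite deadlines are less than the right ends in $J$. For each block of $N$ after the first, the \emph{bound} of its first stub is the last deadline of the preceding block. The bound of any other stub is its own deadline. For example, the bounds of $[a_1,b_1][a_2,b_2][a_3,b_3]$ are $a_1,b_1,b_1,b_2,b_2,b_3$.

\begin{lemma}\label{lem:patch}
Let $K$ be a sequence of singles of $L$, one for each stub of $N$, with deadlines at most the corresponding bounds. Suppose that $(L,J)$ has a solution, and that either $N$ contains a single or some path of this solution has exactly one end in $K$. Then a solution exists after $K$ is replaced with $N$, omitting $\omega$.
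\end{lemma}

\begin{proof}
We use induction on the number of blocks of $N$. If $N$ is one single, raise the deadline. If $N$ is one pair, the two members of $K$ lie on different paths, so we can join them and raise their deadlines. If $N=\omega$, we delete them and join their partners.

Otherwise let $b$ be the last deadline of the first block, and let $N'$ consist of the other blocks. Let $y,z\in K$ correspond to the last stub of the first block and the first stub of $N'$. Both have bound $b$, so their roles may be interchanged. We shall form the first block and apply induction to $N'$ and the remaining singles $K'$. If $N'$ contains no single, we must ensure that some path has exactly one end in $K'$.

Let the first block be a single. If the path starting at $y$ ends in $K-y$, use $y$ for this block, and otherwise use $z$. In both cases the path of $y$ has exactly one end in $K'$.

Let the first block be a pair, and let $x\in K$ correspond to its first stub. At least one of $y,z$ is not on the path of $x$ and can be joined to $x$ to form this pair. This suffices if $N'$ contains a single. Otherwise call a member of $K$ \emph{exposed} if the other end of its path is outside $K$; by hypothesis there is one. If $x$ is not exposed, the join does not combine two paths with ends outside $K$, so a path with exactly one end in $K'$ remains. If $x$ is exposed and one of $y,z$ is not, join $x$ to that one, with the same result. If all three are exposed, join $x$ to $y$; the path of $z$ then has exactly one end in $K'$.
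\end{proof}

\section{The Algorithm}

By the preceding lemmas, kPC amounts to choosing outcomes for $v_1,\dots,v_n$, starting from the empty list, so that the final list has as few stubs as possible. For $S\subseteq\{1,\dots,i\}$, let $L_i(S)$ be the list obtained after $i$ steps by taking the second outcome exactly at the steps in $S$, provided that these outcomes exist.

The algorithm maintains a \emph{main list} $M=B_1\cdots B_p$. Let $b_h$ be the last deadline of $B_h$, and write $B_h=[a_h,b_h]$ if it is a pair. Put $b_0=0$, and let position $p+1$ hold $\omega$, so that $a_{p+1}=b_{p+1}=\infty$. Suppose that the positions $s,\dots,t$ hold no single, where $1\le s\le t\le p+1$. A \emph{detour covering} these positions is a list
\[
D=(c_{s-1})\,(c_s)\,[d_s,c_{s+1}]\cdots[d_{t-1},c_t]
\]
with finite deadlines such that
\begin{equation}\label{eq:detour}
b_{s-1}\le c_{s-1}\le a_s,\qquad c_h\le d_h\le b_h\le c_{h+1}\quad(s\le h<t),\qquad c_t\le b_t .
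\end{equation}
If $s=t$, the detour consists of two singles only. Detours are \emph{disjoint} if they cover no common position. For a family $\F$ of pairwise disjoint detours, the \emph{variant} $M[\F]$ is obtained by substituting each detour for the blocks it covers. The virtual pair is never included in a variant. By \eqref{eq:detour} a variant is a list. It has $|M|+2$ stubs if position $p+1$ is covered, and $|M|$ stubs otherwise.

The \emph{state} of the algorithm consists of $M$, a set $H$ of steps, and a collection of detours. Each stored detour $D$ has its own set of steps $H(D)$, its \emph{history}. From now on, variants are formed from stored detours only.

When $v=v_i$ is processed, let $j$ be the least position with $b_j\ge\ell$. The \emph{touched positions} are $j$ and, if $v$ is free and $j\le p$, also $j+1$. We use three operations.

\begin{itemize}
\item[$\circ$] {\tt Release} operation: It applies if $v$ is free and some detour $(c)(c')$ with $c\ge\ell$ covers position $j$ alone. Choose such a detour $D_0$ with $c'$ as large as possible. Add $H(D_0)$ to $H$, discard all detours covering $j$, and replace $M$ with $M[D_0]$. Positions $j$ and $j+1$ now hold visible singles.

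\item[$\circ$] {\tt Connect} operation: Discard all detours covering a touched position, and replace $M$ with its first outcome. If a second outcome exists, store the two singles $(e)(g)$ or $(e)(r)$ that distinguish it as a new detour with history $\{i\}$. This detour covers $[f,g]$ or $\omega$, respectively.

\item[$\circ$] {\tt Bridge} operation: Replace $M$ with its first outcome, and update every detour covering a touched position by the rules below.
\end{itemize}
All other detours stay with the blocks that they cover. Of two detours that cover the same positions and differ at most in their first deadline, we may at any time keep only one with the larger first deadline. We call this \emph{pruning}.

\bigskip\noindent{\it Algorithm Minimum\_kPC}

\noindent{\it Input:} an interval graph $G$ and a set $\T\subseteq V(G)$;

\noindent{\it Output:} a minimum $k$-fixed-endpoint path cover of $G$ with respect to $\T$;
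\begin{enumerate}
\item Compute the interval model. Start with $M$ and $H$ empty and with no detours.
\item {\tt for} $i=1$ {\tt to} $n$ {\tt do}\\
\hspace*{1.5em}{\tt release}, if it applies;\\
\hspace*{1.5em}{\tt if} $v_i\in\T$ or a touched block of $M$ is a single {\tt then connect else bridge}.
\item Compute $L_n(H)$ step by step, recording the changes, and give each of its stubs a dummy partner. Undo the steps by Lemma~\ref{lem:outcome}, delete the dummies, and return the paths.
\end{enumerate}

We now specify the rules of {\tt bridge}. Here $v$ is free, and the new block at position $j$ is a pair $[\rho,\beta]$. We have $\beta=b_{j+1}$ if $j<p$ and $\beta=r$ otherwise, and we put $\rho=r$ if $j=p+1$. Let $\gamma=b_{j+2}$ if $j+2\le p$ and $\gamma=r$ otherwise.

Let $D$ be a detour to be updated. Write $Q(c)$ for the block of $D$ that ends with $c_j$, with $c$ in place of $c_j$. When $s\le j<t$, put $d=c_{j+1}$ if $\ell\le d_j$ and $d=d_j$ otherwise. The table shows the change made in $M[D]$, which turns $D$ into the updated detour $D'$. Blocks $B_h$ with $h>p$ are absent, and rules 2--7 assume $s\le j\le t$.
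\[
\begin{array}{c|l|l|l|c}
\text{rule}&\text{condition}&\text{blocks of }M[D]&\text{replacement}&D'\text{ ends at}\\ \hline
1& s=j+1 & B_j\,(c_j) & (\rho) & t-1\\
2& \ell\le c_{j-1} & (c_{j-1})(c_j)[d_j,c_{j+1}] & (c_j)(c_{j+1}) & t-1\\
3& c_{j-1}<\ell\le c_j,\ t>j & Q(c_j)\,[d_j,c_{j+1}] & Q(c_{j+1}) & t-1\\
4& c_{j-1}<\ell\le c_j,\ t=j & Q(c_j)\,B_{j+1} & Q(\beta) & j\\
5& c_j<\ell,\ t\ge j+2 & [d_j,c_{j+1}][d_{j+1},c_{j+2}] & [d,c_{j+2}] & t-1\\
6& c_j<\ell,\ t=j+1 & [d_j,c_{j+1}]\,B_{j+2} & [d,\gamma] & j+1\\
7& c_j<\ell,\ t=j & B_{j+1}B_{j+2} & [\beta,\gamma] & j+1
\end{array}
\]
The detour $D'$ starts at position $\min(s,j)$ of the new main list. In rules 6 and 7, if $B_{j+2}$ is a single, then $D$ is discarded instead. In rule 2 we add $i$ to the history, and in the other rules the history is unchanged. The condition of rule 2 forces $s=j$ by \eqref{eq:detour}, and then $t>j$ because {\tt release} did not apply.

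\medskip\noindent
{\bf Example.} Let $v_1,\dots,v_5$ have left ends $1,3,7,2,5$ and right ends $4,6,8,9,10$, and let $\T=\{v_1,v_2\}$. After two steps $M$ is empty, which corresponds to the finished path $v_1v_2$, and the detour $(4)(6)$ is stored. After step 3 we have $M=[8,8]$ and the detour $(4)(6)[8,8]$. After step 4 we have $M=[8,9]$ and the detour $(6)(8)$. Step 5 releases this detour and leaves $M$ empty, with $H=\{2,4\}$. The output is the path $v_1v_4v_3v_5v_2$.

\medskip
The following two lemmas state the invariants of the algorithm. We write $M'$ for the main list after an operation.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item[(i)] Every stored detour satisfies \eqref{eq:detour}.
\item[(ii)] If a stored detour ends at position $h$ and another covers both $h$ and $h+1$, then the value $c_h$ of the first is at least that of the second.
\item[(iii)] In rule 2, $M'[D']$ is the second outcome of $M[D]$. In the other rules it is the only outcome.
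\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the operations. Under {\tt release} and {\tt connect}, a surviving detour keeps its blocks, and the last deadline of the main list before these blocks does not increase. A new detour satisfies \eqref{eq:detour}. It either ends with the largest value allowed at its position, or covers $\omega$, beyond which no detour continues. So (i) and (ii) are preserved.

Consider {\tt bridge}. By \eqref{eq:detour}, the third column of the table lists exactly the touched blocks of $M[D]$, followed in rule 2 by the next pair. Part (iii) now follows from the definition of the outcomes. There is no second outcome in rule 1 because a single follows the target. There is none in rules 3--7 because the second touched block is a pair or is absent.

For (i), only the inequalities at the changed blocks need checking. If $j=p+1$, then $\rho=\beta=\gamma=r$ exceeds all old deadlines and they are immediate. If $j\le p$, then $a_j\le\rho\le b_j\le\beta\le\gamma$, and $b_j\le c_{j+1}\le\beta$ whenever $D$ covers $j+1$. Moreover, $\rho=b_j\ge c_j$ in rule 2, and $c_j\le d\le c_{j+1}$ in rules 5 and 6. In rule 5 we have $\beta=b_{j+1}\le c_{j+2}$. Finally, the new position $j+1$ either holds $\omega$ or has last deadline $\gamma$. These facts give \eqref{eq:detour} for $D'$.

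For (ii), consider first the new position $j$. Rules 1--3 give it the old values $c_{j+1}$, which lie between $\ell$ and $\beta$. Such a detour ends here exactly when it used to end at $j+1$, so (ii) holds among these detours. Rule 4 contributes detours that end with the largest value $\beta$. Rules 5--7 contribute continuing detours with values less than $\ell$. Hence (ii) holds at $j$. Elsewhere, the only new entries belong to detours ending with $\gamma$ at position $j+1$. Either $\gamma$ is the largest value allowed there, or that position holds $\omega$.
\end{proof}

\begin{lemma}\label{lem:history}
Every variant $M[\F]$ after step $i$ is an outcome of a variant after step $i-1$, and
\[
M[\F]=L_i\Bigl(H\cup\bigcup_{D\in\F}H(D)\Bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $i$. For {\tt release} we have $M'[\F]=M[\F\cup\{D_0\}]$, and the two sides have the same set of steps.

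For {\tt connect}, the surviving detours avoid the touched positions. If $\F$ does not contain the new detour, then $M'[\F]$ is the first outcome of $M[\F]$. Otherwise no other member of $\F$ covers the position of the new detour. Then $M'[\F]$ is the second outcome of the variant formed by the other members.

For {\tt bridge}, all updated detours cover the new position $j$, so $\F$ contains at most one. If it contains none, $M'[\F]$ is the first outcome of $M[\F]$. Suppose that it contains $D'$. By the last column of the table, the other members avoided both $D$ and the touched blocks of $M[D]$ before the operation. They also avoided $\omega$ if fewer than two blocks were touched. Hence Lemma~\ref{lem:inv}(iii) remains true when they are substituted. In all cases, $i$ is recorded exactly when the second outcome is taken.
\end{proof}

\section{Correctness and Time Complexity}

Fix a step, and let $J$ be a family of intervals in which the current vertex $v$ has the least right end. The state is \emph{feasible for $J$} if $(M[\F],J)$ has a solution for some variant. Such a variant is \emph{economical} if $\F$ is as small as possible. Pruning preserves feasibility, since deadlines may be raised.

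\begin{lemma}\label{lem:path}
Consider any solution for an economical variant $M[\F]$, and let $D\in\F$.
\begin{enumerate}
\item[(i)] All stubs of $D$ lie on one path $P_D$, whose ends are the two singles of $D$.
\item[(ii)] If $D$ covers position $j$, then $v$ lies on $P_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise some path meets $D$ and has an end outside $D$. Cut all pairs of $D$, obtaining a sequence $K$ of singles. Some path now has exactly one end in $K$. By \eqref{eq:detour}, the deadlines of $K$ are at most the bounds of the sequence $N$ of blocks covered by $D$. Lemma~\ref{lem:patch} gives a solution for $M[\F-D]$, a contradiction.

(ii) Suppose that $v$ is not on $P_D$, and let $z$ be a neighbor of $v$. No stub before $D$ is visible, so $z$ is an interval or a stub after $D$. Let $y$ be the last stub of $D$ and $u$ its partner. Raise the deadline of $y$ to $\max(c_t,\ell)$, which is at most $b_t$. Replace the edges $vz,uy$ with $vy,uz$. As in the proof of Lemma~\ref{lem:normal}, this gives a solution, because the two edges were on different paths. The singles of $D$ now lie on different paths, and the deadlines still respect the bounds of $N$. The argument of (i) gives the same contradiction.
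\end{proof}

\begin{lemma}\label{lem:release}
The {\tt release} operation preserves feasibility for $J$.
\end{lemma}

\begin{proof}
Let $D_0=(c)(c')$ be the released detour, so that $\ell\le c\le c'$. Take a normal solution for an economical variant $M[\F]$.

\smallskip
\emph{Case 1: no member of $\F$ covers $j$.} If $j\le p$, then $a_j\ge c$ is the first visible stub, so the solution contains a subpath $u,b_j,a_j,v,z$. Here $u$ is an interval, and $z$ is an interval or a later stub. If $j=p+1$, the solution contains a subpath $u,v,z$ in which $u$ and $z$ are intervals containing $r$. In both cases replace the subpath with the edge $uz$, and add the path $c,v,c'$. This is a solution for $M[\F\cup\{D_0\}]$.

\smallskip
\emph{Case 2: some $D\in\F$ covers $j$.} Let $y=c_j$, let $x$ be the stub of $D$ preceding $y$, and let $z=d_j$ if $t>j$. We claim that the deadlines of $x,y,z$ can be lowered, where necessary, to at most $c,c',c'$, respectively. This is clear for a stub that is invisible or has partner $v$.
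\begin{itemize}
\item[$\circ$] If $x$ is visible, then it is the first visible stub, and its partner is $v$.
\item[$\circ$] If $t>j$, then $y\le c'$ by Lemma~\ref{lem:inv}(ii). If $t=j$ and $x$ is visible, then $s=j$, and $y\le c'$ by the choice of $D_0$. If $x$ is invisible, then $y$ is invisible or has partner $v$.
\item[$\circ$] Suppose that $z$ exists and is visible. If $x$ is invisible, then $z$ is the first stub of a touched pair, and its partner is $v$. If $x$ is visible, the touched blocks are the singles $(x)$ and $(y)$. A greedy solution would contain the path $x,v,y$, which misses $z$, contrary to Lemma~\ref{lem:path}(i). So the solution is skipping, and again the partner of $z$ is $v$.
\end{itemize}
This proves the claim. Lower the deadlines and cut all pairs of $D$. Apply Lemma~\ref{lem:patch} to the stubs up to $x$, with $N=B_s\cdots B_{j-1}\,(c)$. Apply it again to the remaining stubs, with $N=(c')\,B_{j+1}\cdots B_t$, where $B_{p+1}$ means $\omega$. Both sequences contain a single, and the bounds hold by the claim and \eqref{eq:detour}. We obtain a solution for $M[(\F-D)\cup\{D_0\}]$.

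\smallskip
In both cases the resulting list is a variant of the state after {\tt release}.
\end{proof}

\begin{lemma}\label{lem:step}
Consider the state just before {\tt connect} or {\tt bridge}, and a normal solution for an economical variant $M[\F]$. The outcome that Lemma~\ref{lem:outcome} associates with this solution is a variant of the new state, before pruning. In particular, the new state is feasible for $J-v$.
\end{lemma}

\begin{proof}
Recall that the touched blocks of $M[\F]$ lie on the path containing $v$. By Lemma~\ref{lem:path}, we therefore have the following.

\smallskip
$(**)$ \emph{If $D\in\F$ covers $j$, then $v$ is free and no single outside $D$ is touched in $M[\F]$.}

\smallskip
\emph{Case A: the operation is {\tt connect}.} We show that no member of $\F$ covers a touched position. Suppose that $D\in\F$ covers $j$. Then $v$ is free and position $j$ holds no single. Hence {\tt release} did not apply, $B_{j+1}$ is a single, and $D$ ends at $j$. The stub of $D$ before $c_j$ is invisible: this follows from \eqref{eq:detour} if $s<j$, and from the absence of a release if $s=j$. So $D$ has at most one visible block and $B_{j+1}$ is touched, contrary to $(**)$.

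Suppose next that $v$ is free and some $D\in\F$ starts at $j+1$. Then $B_j$ is a single. Both $B_j$ and the first single of $D$ are touched, so they lie on one path, contrary to Lemma~\ref{lem:path}(i).

Thus $M[\F]$ and $M$ have the same touched blocks, and the first outcome of $M[\F]$ is $M'[\F]$. If it has a second outcome, then no member of $\F$ covers the next position, because a detour begins with a single. The second outcome is then obtained by adding the new detour to $\F$.

\smallskip
\emph{Case B: the operation is {\tt bridge}.} If no member of $\F$ covers a touched position, the only outcome is $M'[\F]$. If none covers $j$ but one starts at $j+1$, the only outcome is given by rule 1.

Suppose that $D\in\F$ covers $j$. The first touched block, if any, belongs to $D$ or immediately follows it. Since a detour begins with a single, $(**)$ shows that no other detour is touched. Hence $M[\F]$ and $M[D]$ have the same touched blocks. It also follows from $(**)$ that $D$ is not discarded in rule 6 or 7. So $D'$ is stored and is disjoint from the other members of $\F$. By Lemma~\ref{lem:inv}(iii), it remains to check that the solution is skipping when rule 2 applies. A greedy solution would contain the path $c_{j-1},v,c_j$, which misses $d_j$, contrary to Lemma~\ref{lem:path}(i).
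\end{proof}

\begin{theorem}\label{thm:correct}
Algorithm Minimum\_kPC returns a minimum $k$-fixed-endpoint path cover. Its size is $(k+|M|)/2$, where $M$ is the final main list.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:history}, $M=L_n(H)$. By Lemmas~\ref{lem:outcome} and \ref{lem:dummy}, the algorithm returns a $k$-fixed-endpoint path cover with at most $(k+|M|)/2$ paths.

Let $\lambda$ be the optimum and put $q=2\lambda-k$. By Lemma~\ref{lem:dummy}, the initial state is feasible for $J_q$. By Lemmas~\ref{lem:normal}, \ref{lem:release} and \ref{lem:step}, the final state is feasible for the family of $q$ dummies. Each stub needs its own dummy, so some variant has at most $q$ stubs. No variant has fewer stubs than $M$. Hence $(k+|M|)/2\le\lambda$.
\end{proof}

\begin{theorem}\label{thm:time}
Let $G$ be an interval graph with $n$ vertices and $m$ edges, and let $\T$ be any subset of $V(G)$. A minimum $|\T|$-fixed-endpoint path cover of $G$ with respect to $\T$ can be computed in $O(n+m)$ time and space.
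\end{theorem}

\begin{proof}
Let $\delta_i$ be the number of indices $h\le i$ with $r(v_h)\ge\ell(v_i)$. Then $\sum_i\delta_i=n+m$. An outcome consists of old stubs and at most two new ones of deadline $r$. So any list $L_{i-1}(S)$ has $O(\delta_i)$ stubs visible to $v_i$. We keep lists doubly linked and scan them from the right. Finding $j$ then takes $O(\delta_i)$ time, and part 3 of the algorithm takes $O(n+m)$ time in total. Positions are represented by list records and are never renumbered. It remains to implement the detours.

\smallskip
\emph{Representation.} The deadlines $d_h$ influence neither the choice of a rule nor the values $c_h$, so we do not store them. The values $c_s,\dots,c_t$ are stored in \emph{nodes}, which detours may share. Each position keeps a doubly linked list of its nodes. A node knows its position $h$ and has a value between $b_{h-1}$ and $b_h$. It also has a \emph{successor}, which is a node at position $h+1$ or one of the symbols {\sc end} and {\sc void}.

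A node may carry a \emph{head}, consisting of a first deadline $c_{s-1}$ and a history, kept as a linked list. If following successors from this node leads to {\sc end}, the head represents the detour whose values $c_s,\dots,c_t$ are met on the way. If it leads to {\sc void}, the detour has been discarded. The updates below preserve the property that detours through a common node agree from that node on, including their unstored deadlines $d_h$. So when two heads arrive at one node, pruning allows us to keep only the one with the larger first deadline.

Each step $h$ will create at most two nodes, with values at most $r(v_h)$, and values never change. Call a node \emph{high} in step $i$ if its value is at least $\ell(v_i)$. All high nodes were created in the last $\delta_i$ steps. Thus there are $O(\delta_i)$ of them, \emph{including those already removed}, and they can be listed in $O(\delta_i)$ time.

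\smallskip
\emph{Successors.} Many nodes that are not high may change their successor in one step, so successors are stored indirectly. The nodes with a given node as successor form a \emph{class}. So do the nodes at a given position with successor {\sc end}. The nodes with successor {\sc void} may form several classes. Each class is a rooted tree with parent pointers, in which \emph{the value of a parent is at least that of its child}. The root records the successor. Conversely, each node points to the root of the class of its predecessors, and each position to the root of its {\sc end} class. Removed nodes stay in their trees.

To \emph{redirect} a class to a new successor, we relabel its root. If that successor already has a class, we make the root of smaller value a child of the other root. This takes constant time. Every ancestor of a high node is high. Consequently, by following parent pointers and remembering the answer at each visited node, we find the successors of all high nodes in $O(\delta_i)$ total time. We do this at the start of each step.

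\smallskip
\emph{Release and connect.} The candidates for {\tt release} are the heads with first deadline at least $\ell$ on high nodes at position $j$ with successor {\sc end}. To discard the detours covering a position, remove each node there together with its head, and redirect its predecessors to {\sc void}. A node is removed only once, so all removals cost $O(n)$. A new detour needs one node and one head.

\smallskip
\emph{Bridge.} Create nodes $\beta^*$ and $\gamma^*$ with values $\beta$ and $\gamma$. If $B_{j+2}$ is a single, let $\gamma^*$ stand for {\sc void} instead. Then proceed as follows.
\begin{enumerate}
\item[(a)] For each node $w$ at position $j+1$, redirect its predecessors to the successor of $w$, or to $\gamma^*$ if that successor is {\sc end}. If $w$ has a head, change its first deadline to $\rho$. Also redirect the {\sc end} class of position $j$ to $\gamma^*$.
\item[(b)] For each high node $x$ at position $j$, let $w$ be its successor at the start of the step, or $\beta^*$ if that was {\sc end}. Redirect the predecessors of $x$ to $w$. If $x$ has a head with first deadline at least $\ell$, replace this deadline with the value of $x$ and add $i$ to the history. Move the head of $x$, if any, to $w$, dropping it if $w$ is {\sc void}. Remove $x$.
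\item[(c)] Move the nodes and the {\sc end} class of position $j+1$ to position $j$. Put $\beta^*$ at position $j$, and put $\gamma^*$, if it is a node, at the new position $j+1$. Both get successor {\sc end}.
\end{enumerate}
Part (a) carries out rules 1 and 5--7, and part (b) carries out rules 2--4. The high nodes at position $j$ are also redirected in (a), but this has no effect, since (b) uses their old successors and removes them. All nodes at position $j+1$ are high, because $b_j\ge\ell$. Hence the operation takes $O(\delta_i)$ time. Summing over $i$ gives the time bound, which implies the space bound.
\end{proof}

Taking $\T=\{u,w\}$ and testing whether the cover has one path answers Damaschke's question.

\begin{corollary}
Given distinct vertices $u,w$ of an interval graph, one can find a Hamiltonian path from $u$ to $w$, or decide that there is none, in $O(n+m)$ time.
\end{corollary}

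\section{Related Results on Convex Graphs}

A bipartite graph $G=(X,Y;E)$ is \emph{convex} if $X$ can be ordered so that the neighbors of each $y\in Y$ are consecutive. Such an order can be found in linear time \cite{BL}. We may set aside isolated vertices. Following M\"uller \cite{Mul}, represent $X$ by disjoint short intervals, which we call \emph{points}. Represent each $y\in Y$ by an interval that contains the points adjacent to $y$ and avoids the others. We must prevent the algorithm from using edges between two vertices of $Y$.

Call the dummies and the intervals of $Y$ \emph{long}, and call a solution \emph{bipartite} if no two long intervals are adjacent in it. A \emph{padding point} is an additional terminal point, which contains no end of another interval and meets no other point. Apart from the edges inside pairs, stubs and points can be adjacent only to long intervals. So a solution for $(L,J)$ is bipartite exactly when
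\begin{equation}\label{eq:balance}
|L|+\sum_{\text{points }x\in J}\kappa(x)=\sum_{\text{long }y\in J}\kappa(y).
\end{equation}

\begin{theorem}\label{thm:convex}
The kPC problem on a convex bipartite graph with $n$ vertices and $m$ edges can be solved in $O(n+m)$ time, for an arbitrary terminal set.
\end{theorem}

\begin{proof}
Let $\kappa(X)$ be the total capacity of $X$. A $k$-fixed-endpoint path cover with $\mu$ edges gives a bipartite solution with $\kappa(X)-\mu$ dummies: fill the unused capacity of $X$ with dummies and that of $Y$ with padding points. Conversely, a bipartite solution with $q$ dummies and any padding gives such a cover of $G$ with at least $\kappa(X)-q$ edges. It therefore suffices to find a bipartite solution with the least possible number $q^*$ of dummies.

Run Algorithm Minimum\_kPC on the model, with two changes. First, never create a detour covering $\omega$. Second, suppose that just before {\tt connect} or {\tt bridge} is chosen for $y\in Y$, the main list has only $\kappa(y)-\eta$ visible blocks, where $\eta>0$. Then insert $\eta$ padding points immediately before $r(y)$, which appends $\eta$ singles. Otherwise put $\eta=0$.

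By induction, every detour has the form $(c)(b_h)$ and covers one position $h\le p$, and only rules 1 and 4 are used. In particular, all variants have $|M|$ stubs. Each point $x$ adds $\kappa(x)$ stubs, and each $y\in Y$ removes $\kappa(y)$ stubs. So the padded input with $|M|$ dummies, for the final $M$, satisfies \eqref{eq:balance}. The solution constructed by the algorithm is therefore bipartite.

To prove $|M|\le q^*$, we show that at all times some variant has a bipartite solution with the unprocessed vertices, $q^*$ dummies and some padding points. This holds initially. We may slide each of these padding points to just before the right end of its partner. Processing a vertex of $X$ only appends a block, and preserves the assertion.

Let the next vertex be $y\in Y$. Append the padding points preceding $r(y)$ as singles, and use Lemma~\ref{lem:release} if {\tt release} applies. Equation \eqref{eq:balance} is preserved. Apart from the appended singles, every variant falls short of $\kappa(y)$ visible blocks by the same number $\eta$. Indeed, each position from $j$ to $p$ supplies a visible block, and for free $y$ a detour at $j$ with two visible singles would have been released. Since $y$ has no long neighbor, at least $\eta$ singles were appended. Take a normal solution. The appended singles after the first $\eta$ are not touched, so they are not adjacent to $y$. Turn them back into padding points just before the right ends of their partners.

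The state is now that of the algorithm, and it still has a bipartite solution. Apply Lemma~\ref{lem:step}. A bipartite skipping solution joins $y$ to a pair, so the omitted detour covering $\omega$ is not needed. The outcome removes $\kappa(y)$ stubs, and \eqref{eq:balance} is preserved. This proves the assertion. At the end each stub has a dummy partner, so $|M|\le q^*$.

Finally, each padding single is removed in the step in which it is inserted. The other stubs visible to $y$ belong to neighbors of $y$ in $G$. This also holds in part 3 of the algorithm, whose lists are variants by Lemma~\ref{lem:history}. After pruning, each position has at most one detour, which we store directly. Thus a point takes constant time, and $y$ takes $O(1+\deg_G y)$ time.
\end{proof}

\begin{corollary}
The problems HP, 1HP and 2HP and the minimum path cover problem can be solved in linear time on convex bipartite graphs, and in particular on biconvex graphs.
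\end{corollary}

This removes the conditions on $|X|$, $|Y|$ and the starting vertex in \cite[Section~5]{AN}, and improves the $O(n^3)$ and $O(n^2)$ bounds given there.

\section{Concluding Remarks}

Prescribing any number of path ends does not raise the complexity of the path cover problem on interval graphs or on convex graphs: it remains solvable in time linear in the size of the graph. Our analysis charges work to edges, so it leaves open whether $O(n)$ time suffices when a sorted interval model is given. That bound is known without terminals \cite{CPL} and on proper interval graphs \cite{MU}. It is also natural to ask whether the method extends to circular-arc graphs, or to finding a longest path between two prescribed vertices of an interval graph.

\end{document}
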